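# Statistics of the stochastically forced Lorenz attractor by a realizable cumulant expansion with a sharp rate of convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the steady-state cumulant equations of the Lorenz-63 system with additive white noise. The equations are truncated at order $2n$ and constrained by realizability, so that no cumulant is discarded and no eddy damping is needed. We prove that every solution gives each cumulant of fixed order with error at most $\exp(-c\,n^{3/4}\sqrt{\log n})$ for large $n$. This holds for all parameters and all nonzero noise strengths. The rate is optimal, up to the value of $c$, for almost all parameters when the noise on the first variable has its own strength. For general dissipative quadratic systems in any dimension we obtain the rate $\exp(-c\,n^{2/3})$, both for the cumulants and for a uniform reconstruction of the Fokker-Planck zero mode. The dependence on weak noise is tracked, and a sparse self-adjoint variant gives error bars that shrink at the same rate.

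## I. Introduction

The steady state of a noisy chaotic system can be found by sampling trajectories, or by solving equations for the statistics themselves. The second route is called Direct Statistical Simulation (DSS). For the system

$$dq=V(q)\,dt+\sqrt{2\Gamma}\,dW,\qquad q\in\mathbb R^d, \tag{1}$$

the stationary probability density $P$ is the zero mode of the Fokker-Planck operator $\hat L_{FPE}P=\nabla\cdot(VP)-\Gamma\nabla^2P$. Write $\langle f\rangle=\int fP\,dq$. The equal-time moments obey

$$\langle\mathcal Ap\rangle=0\quad\text{for all polynomials }p,\qquad \mathcal A=-\hat L_{FPE}^\dagger=V\cdot\nabla+\Gamma\nabla^2. \tag{2}$$

For the Ornstein-Uhlenbeck drift $V=-\alpha x$ these equations read $\alpha\langle x^j\rangle=\Gamma(j-1)\langle x^{j-2}\rangle$ and determine the moments one after another. For a quadratic drift, each order involves the next.

Allawala and Marston [1] applied two forms of DSS to the Lorenz system. They computed the zero mode on a lattice. They also closed the hierarchy at third order (CE3), by dropping the fourth cumulant and adding an adjustable damping time. Both methods were validated against simulation. Later studies of cumulant truncation for this system [2, 3] likewise assess accuracy by comparison.

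Another way to truncate goes back to Kraichnan [4]: leave the highest cumulant free and impose realizability. We call a real linear functional $\mathcal E$ on polynomials of degree at most $2n$ a *realizable closure of order $2n$* if

$$\mathcal E[1]=1,\qquad \mathcal E[p^2]\ge0\ \ (\deg p\le n),\qquad \mathcal E[\mathcal Ap]=0\ \ (\deg p\le 2n-1\ \text{ or }\ p=|q|^{2n}). \tag{3}$$

These are the steady cumulant equations through order $2n-1$, written in terms of moments, together with one energy balance and positivity of the moment matrix. Such an $\mathcal E$ need not come from a probability measure. The true average satisfies Eq. (3), so $\langle f\rangle$ lies between the minimum and maximum of $\mathcal E[f]$. Both extremes are values of semidefinite programs, and we denote their difference by $\Delta_n(f)$.

Programs of this kind, and their sum-of-squares duals, were developed for diffusions in Refs. [5–7]. Kuntz *et al.* [7] prove convergence for a class of diffusions on compact state spaces, and report numerical evidence of convergence in more general settings. Convergence without a rate is also known for dynamics on compact sets [8, 9]. Algebraic rates have been proved for exit problems in bounded domains [10], and for other closures on the torus over finite times [11]. We know of no published convergence rate for Eq. (3) for the stochastic Lorenz system, whose state space is unbounded.

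The objective of this paper is to determine that rate. For the Lorenz system with any fixed $\Gamma>0$, any polynomial $f$ and all large $n$, we prove

$$\Delta_n(f)\le \exp\big(-c\,n^{3/4}\sqrt{\log n}\,\big). \tag{4}$$

We also prove a matching lower bound for the mean of $z$ at generic parameters.

Section II describes the models. Section III constructs accurate polynomial solutions of the adjoint Fokker-Planck equation. Section IV uses them to prove convergence of the cumulants and of the density, and then establishes the lower bound and the self-adjoint variant. Section V concludes. All results are analytical.

## II. Lorenz-63 and Other Quadratic Systems With Additive Noise

Let $V_i=F_i+L_{ij}q_j+Q_{ijk}q_jq_k$ satisfy

$$q\cdot V(q)\le b-\alpha|q|^2 \tag{5}$$

for some $\alpha>0$ and $b\ge0$. The nonlinearity then conserves the energy $s=|q|^2$, so $\mathcal As^n$ has degree at most $2n$, as Eq. (3) requires. We call this the *general case*. It includes Lorenz-96 and Galerkin truncations of the Navier-Stokes equations, with noise on every mode.

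The *Lorenz case* is the drift

$$V=(-\sigma x+gy,\ \ \rho x-xz-y,\ \ xy-\beta z),\qquad \sigma,\beta>0. \tag{6}$$

The system of Ref. [1] has $g=\sigma$. For any other $g\ne0$, multiplying $y$ and $z$ by $g/\sigma$ gives the standard Lorenz equations with Rayleigh number $\rho g/\sigma$. The noise strength is then $\Gamma$ on $x$ and $\Gamma g^2/\sigma^2$ on the other two variables.

In the coordinates $q=(x,y,z-\rho-g)$, Eq. (5) holds with $\alpha=\min(\sigma,1,\beta/2)$ and $b=\beta(\rho+g)^2/2$. The nonlinearity is a rotation about the first axis:

$$V=F+Lq+q_1Jq,\qquad Jq=(0,-q_3,q_2). \tag{7}$$

Throughout, $0<\Gamma\le\Gamma_0$ with $\Gamma_0$ arbitrary, and

$$a^2=\max(2,\,b+\Gamma_0d)/\alpha .$$

The letters $c$ and $C$ denote positive constants that may change from line to line. They may depend on $V,\alpha,b,\Gamma_0$ and the polynomial observable. They do not depend on $n$ or, unless stated, on $\Gamma$.

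Let $X_t$ solve Eq. (1) with $X_0=q$, and let $\mathcal P_t\psi(q)=\mathbb E\,\psi(X_t)$. Under Eq. (5) it is standard that $X_t$ exists for all times and converges in law to a unique stationary density $P$, which is smooth and positive [12].

For $0\le\lambda\le\alpha/(4\Gamma)$, direct differentiation gives $\mathcal Ae^{\lambda s}\le\alpha\lambda(2a^2-s)e^{\lambda s}$. Apply Itô's formula with an exponent that grows like $e^{\alpha t}$ and ends at $\lambda$. This gives

$$\mathbb E\,e^{\lambda|X_t|^2}\le\exp\big(\lambda e^{-\alpha t}|q|^2+2a^2\lambda\big),\qquad \langle e^{\lambda s}\rangle\le e^{2a^2\lambda}. \tag{8}$$

In particular all moments are finite, which justifies Eq. (2).

## III. Adjoint Fokker-Planck Equation

If the Poisson equation $-\mathcal Au=f-\langle f\rangle$ had a polynomial solution of degree below $2n$, Eq. (3) would force $\mathcal E[f]=\langle f\rangle$. Exact and approximate solutions of this equation are an established tool for estimating stationary averages [13, 14]. We show that $u$ extends to complex $q$, bound its growth there, and deduce how well polynomials approximate it.

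### A. Complex Displacements

We use coupling by change of measure [15, 16] and continue the displacement to complex values. For $Y>0$ define the increasing function

$$\Theta(Y)=\begin{cases}(1+Y)^2&\text{general case},\\ (1+Y)/\log(e+Y)&\text{Lorenz case},\end{cases}$$

and set

$$\tau=\frac{\tau_0}{\Theta(Y)},\qquad \lambda=\frac{\min(Y^2,1)}{10^4a^2\,\Gamma},\qquad G=\frac{C_0Y^2\Theta(Y)}{\Gamma}. \tag{9}$$

The constants $\tau_0\le1/8$ and $C_0$ are chosen in the proof, independently of $Y$ and $\Gamma$.

**Lemma 1.** *For each real $q$ there are processes $Z_t$ and $M_t$ on $[0,\tau]$, holomorphic in $v\in\mathbb C^d$ for $|v|<Y$, such that $Z_\tau=X_\tau$, $|Z_t|\le C(1+Y)(|X_t|+Y)$, and*

$$\mathcal P_t\psi(q+v)=\mathbb E[\psi(Z_t)M_t]\quad\text{for real }v, \tag{10}$$

$$(\mathbb E|M_t|^2)^{1/2}\le e^{G+\lambda|q|^2}\quad\text{for complex }v. \tag{11}$$

*In the general case $|\mathrm{Im}\,Z_t|\le Y$, and there is also a holomorphic $M'_\tau$ obeying Eq. (11) with*

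$$\mathcal P_\tau\psi(q)=\mathbb E[\psi(X_\tau+v)M'_\tau]\quad\text{for real }v. \tag{12}$$

*Proof.* We construct $Z$ with $Z_0=q+v$ and

$$dZ=V(Z)\,dt+\sqrt{2\Gamma}\,O_t\,(dW-h\,dt),$$

where $O_t$ is orthogonal when $v$ is real. We then put $M_t=\exp(\int_0^th\cdot dW-\frac12\int_0^th\cdot h\,dt')$.

*General case.* Take $O=I$ and $Z=X+w$ with $w=(1-t/\tau)v$. For Eq. (12), take $w=(t/\tau)v$ instead. In both cases

$$\sqrt{2\Gamma}\,|h|=|V(X+w)-V(X)-\dot w|\le CY(\tau^{-1}+|X|). \tag{13}$$

*Lorenz case.* A displacement of $x$ changes the rotation rate of the other two variables, and we let the displaced trajectory follow that rotation. Write $v=v_1e_1+v^\perp$ and define

$$\phi_t=v_1t(1-t/\tau)^2,\qquad O_t=e^{\phi_tJ},\qquad v^\perp_t=\exp\Big(J\int_0^tX_1\,dt'\Big)v^\perp,$$

$$w=\dot\phi\,e_1+(1-t/\tau)\,v^\perp_t,\qquad Z=O(X+w).$$

Then $Z_0=q+v$, $Z_\tau=X_\tau$ and $Z_1=X_1+\dot\phi$. By Eq. (7) the quadratic terms cancel:

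$$\begin{aligned}\sqrt{2\Gamma}\,h&=O^{-1}V(Z)-V(X)-\dot w-\dot\phi J(X+w)\\&=(O^{-1}-I)F+(O^{-1}LO-L)X+O^{-1}LOw-\ddot\phi\,e_1+v_t^\perp/\tau .\end{aligned}$$

For complex $v$ we have $|\phi|\le Y\tau$, $|\dot\phi|\le Y$, $|\ddot\phi|\le4Y/\tau$ and $|v_t^\perp|\le Y$. Moreover $\|O^{\pm1}\|\le e^{|\phi|}\le(e+Y)^{1/8}$ and $\|O^{\pm1}-I\|\le|\phi|e^{|\phi|}$. Therefore

$$\sqrt{2\Gamma}\,|h|\le CY\big(\tau^{-1}+\tau(e+Y)^{1/4}|X|\big). \tag{14}$$

*Both cases.* With the respective choices of $\tau$, Eqs. (13) and (14) each give

$$\Gamma\int_0^\tau|h|^2dt\le\frac{CY^2}\tau+C\tau_0\min(Y^2,1)\,\frac1\tau\int_0^\tau|X_t|^2dt,$$

with $C$ independent of $\tau_0$. Fix $\tau_0$ so that $6C\tau_0\le10^{-4}a^{-2}$. Jensen's inequality in $t$ and Eq. (8) give, for a suitable $C_0$,

$$\mathbb E\exp\Big(6\int_0^\tau|h|^2dt\Big)\le e^{G+\lambda|q|^2}.$$

For real $v$ this implies Novikov's condition, and Girsanov's theorem gives Eqs. (10) and (12).

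For complex $v$ write $h=h'+ih''$, so that

$$|M_t|^2=\exp\Big(2\!\int\! h'\cdot dW-4\!\int\!|h'|^2\Big)\exp\Big(\int 3|h'|^2+|h''|^2\Big).$$

The square of the first factor is a supermartingale starting at 1. The Cauchy-Schwarz inequality gives

$$\mathbb E|M_t|^2\le\Big(\mathbb E\exp\Big(6\int|h|^2\Big)\Big)^{1/2}, \tag{15}$$

which proves Eq. (11). Finally, $\int h\cdot dW$ is an entire $L^2$-valued function of $v$. Its power series supplies a version of $M_t$ that is holomorphic in $v$. ∎

### B. Relaxation Time

Fix a polynomial $f$ and an integer $r\ge1$ with $2r\ge\deg f$. Let $U=s^r$. Define a relaxation time

$$T=1+\sup_{|\psi|\le1+U}\ \sup_q\ \frac1{1+U(q)}\int_0^\infty|\mathcal P_t\psi(q)-\langle\psi\rangle|\,dt .$$

**Lemma 2.** *There is $\delta\ge e^{-C/\Gamma}$ such that*

$$|\mathcal P_t\psi-\langle\psi\rangle|\le C\delta^{-1}e^{-c\delta t}(1+U)\quad\text{whenever }|\psi|\le1+U. \tag{16}$$

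*Hence $T\le e^{C/\Gamma}$. Equation (16) also holds for $U=e^{\alpha s/(8\Gamma)}$, with constants depending on $\Gamma$.*

*Proof.* We follow the proof of Harris' theorem in Ref. [17]. Either weight satisfies $\mathcal AU\le c(U_0-U)$ for some $U_0>0$. Choose $Y$ larger than the diameter of $\{U\le4U_0\}$, and take $\tau$ from Eq. (9). Then $\mathcal P_\tau U\le\gamma U+(1-\gamma)U_0$ with $\gamma=e^{-c\tau}$.

By Eq. (10), the laws at time $\tau$ from two points of this set share a mass of at least $\mathbb E\min(1,M_\tau)$. Since $1=\mathbb E[\min(1,M_\tau)\max(1,M_\tau)]$, the Cauchy-Schwarz inequality bounds this mass below by $(1+\mathbb EM_\tau^2)^{-1}$. By Eq. (11) it is at least some $\delta>0$, and $\delta\ge e^{-C/\Gamma}$ for the polynomial weight.

Put $\kappa=\delta/(2U_0)$, $\bar U=U(q)+U(q')$ and $D=2+\kappa\bar U$. Suppose $|\psi(q)-\psi(q')|\le D$ for all pairs. A maximal coupling gives

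$$|\mathcal P_\tau\psi(q)-\mathcal P_\tau\psi(q')|\le\begin{cases}2-\delta+\gamma\kappa\bar U,&\bar U\le4U_0,\\ 2+\frac12(1+\gamma)\kappa\bar U,&\bar U>4U_0.\end{cases}$$

Both expressions are at most $[1-(1-\gamma)\delta/4]D$. Iterate, and average $q'$ over $P$. Since $\mathcal P_tU\le U+U_0$ at intermediate times, Eq. (16) follows. ∎

The function $u=\int_0^\infty(\mathcal P_tf-\langle f\rangle)\,dt$ therefore solves the Poisson equation and obeys $|u|\le CT(1+U)$. Splitting the integral at $\tau$ and using Eq. (10) gives, for real $|v|<Y$,

$$u(q+v)=\int_0^\tau\mathbb E\big[(f(Z_t)-\langle f\rangle)M_t\big]dt+\mathbb E[u(X_\tau)M_\tau].$$

By Eq. (11) the right side is holomorphic in $v$. The extensions from different base points $q$ agree at real points, and hence wherever they overlap. Using $\mathbb E|X_t|^{4r}\le C(1+|q|^{4r})$, we obtain

$$|u(q+iv)|\le CT(1+Y+|q|)^{4r}\,e^{G+\lambda|q|^2},\qquad v\in\mathbb R^d,\ |v|<Y. \tag{17}$$

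In the general case the same argument applies to $f=\cos k\cdot q$ and $f=\sin k\cdot q$, with $r=1$. Equation (17) then acquires a factor $e^{|k|Y}$, and its constants do not depend on $k$.

### C. Polynomial Solutions

Let $n\ge\max(1,\deg f,\Gamma^{-1/2})$. Introduce a radius $\Lambda$, a wavenumber $K$ and an exponent $S$:

$$\Lambda=4a\sqrt{1+\Gamma n},\qquad K=\frac n{24\Lambda},\qquad S=\begin{cases}\Gamma n^2,&\Gamma n\le1,\\ \Gamma^{-1/3}n^{2/3},&\Gamma n\ge1,\ \text{general case},\\ \Gamma^{-1/4}n^{3/4}\sqrt{\log(e\Gamma n)},&\Gamma n\ge1,\ \text{Lorenz case}.\end{cases} \tag{18}$$

With $\xi=\Gamma n$, let $Y_*$ equal $\xi$, $\xi^{1/6}$ and $\xi^{1/4}\sqrt{\log(e\xi)}$ in these three cases respectively. In each case

$$S=\frac{Y_*\min(\xi,\sqrt\xi)}{\Gamma}\le Cn,\qquad Y_*\Theta(Y_*)\le C\min(\xi,\sqrt\xi).$$

From now on take $Y=\theta Y_*$ in Eq. (9), where $\theta\le1$ is a small constant. Then

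$$\frac{\theta S}{136a}\le KY\le\frac{\theta S}{96a},\qquad G+\lambda+\lambda Y^2\le C\theta^2S,\qquad \lambda\Lambda^2\le\frac n{288}. \tag{19}$$

The last bound uses $\min(Y^2,1)\le2\xi/(1+\xi)$. Thus $KY$ is linear in $\theta$, while the exponents in Eq. (17) are at most quadratic.

The quantities $Y^{\pm1},\lambda^{\pm1},\Lambda^{\pm1}$ and $K$ are all at most $C_\theta n^2$. Below, $\lesssim$ denotes an inequality up to a factor $C_\theta n^C$.

**Lemma 3.** *For small fixed $\theta$ there is a real polynomial $p$ of degree at most $n-1$ such that*

$$|\mathcal Ap+f-\langle f\rangle|\le\varepsilon_n\,e^{2\lambda(s-2a^2)}\quad\text{for }|q|\le\Lambda,\qquad \varepsilon_n=CTn^Ce^{-cS}. \tag{20}$$

*In the general case this also holds, uniformly, for $f=\cos k\cdot q$ and $f=\sin k\cdot q$ with $|k|\le K/8$.*

*Proof.* Let $\hat u(l)$ be the Fourier transform of $e^{-2\lambda q\cdot q}u(q)$. By Eq. (17) this function has Gaussian decay in the complex tube of half-width $Y$. Shifting the contour by $-iYl/(2|l|)$ gives

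$$|\hat u(l)|\lesssim He^{-Y|l|/2},\qquad H=T\exp(C\theta^2S+KY/8).$$

Define the entire function

$$u_K(\zeta)=e^{2\lambda\zeta\cdot\zeta}\int_{|l|\le K}\hat u(l)\,e^{il\cdot\zeta}\frac{dl}{(2\pi)^d},$$

which is real for real $\zeta$. On the real ball $|q|\le\Lambda$, the function $u-u_K$ and its first two derivatives are $\lesssim He^{2\lambda s-KY/4}$.

On the complex ball $|\zeta|\le6\Lambda$, Eq. (19) gives

$$|u_K|\lesssim H\exp(72\lambda\Lambda^2+6K\Lambda)\le He^{n/2}.$$

Let $p$ be the Taylor polynomial of $u_K$ of degree $n-1$. Cauchy's estimate on complex lines through the origin gives $|u_K-p|\lesssim He^{n/2}3^{-n}\le He^{-n/2}$ for $|\zeta|\le2\Lambda$. The same bound therefore holds for the first two derivatives on $|q|\le\Lambda$.

For small $\theta$ we have $KY/4\le n/2$. Since $\mathcal Ap+f-\langle f\rangle=\mathcal A(p-u)$,

$$|\mathcal Ap+f-\langle f\rangle|\lesssim T\exp(C\theta^2S-KY/8)\,e^{2\lambda(s-2a^2)}.$$

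By Eq. (19), a small enough $\theta$ makes the first exponent at most $-cS$. ∎

## IV. Realizable Cumulant Expansion

### A. Convergence of the Cumulants

**Theorem 1.** *For every polynomial $f$, every $0<\Gamma\le\Gamma_0$ and every $n\ge\max(1,\deg f,\Gamma^{-1/2})$,*

$$\Delta_n(f)\le CTn^Ce^{-cS}, \tag{21}$$

*where $S$ is given by Eq. (18) and $T\le e^{C/\Gamma}$.*

Lemma 3 is a pointwise estimate, but $\mathcal E$ is only known to be nonnegative on sums of squares. The next lemma bridges this gap at the cost of a polynomial factor. Its averaging argument is of the type used by Barvinok [18].

**Lemma 4.** *Let $R(q)$ and $\Phi(s)$ be real polynomials of degree at most $n$ with $R(q)^2\le\Phi(|q|^2)$ for all $q$. Then every realizable closure of order $2n$ satisfies*

$$\mathcal E[R]^2\le\binom{n+d}d\,\mathcal E[\Phi(s)].$$

*Proof.* For orthogonal $O$ let $R_O(q)=R(Oq)$. Give the span of these polynomials a rotation-invariant inner product. The operator $\Sigma=\int R_O\otimes R_O\,dO$, with normalized Haar measure, is positive definite on this span and commutes with rotations.

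Hence $(R_O,\Sigma^{-1}R_O)$ does not depend on $O$. Its average is $\mathrm{tr}(\Sigma^{-1}\Sigma)\le\binom{n+d}d$. Two applications of the Cauchy-Schwarz inequality give

$$\mathcal E[R]^2\le\binom{n+d}d\int\mathcal E[R_O]^2\,dO\le\binom{n+d}d\,\mathcal E\Big[\int R_O^2\,dO\Big].$$

The difference $\Phi(s)-\int R_O^2\,dO$ is a polynomial in $s$ alone, of degree at most $n$, and is nonnegative for $s\ge0$. It therefore equals $\sigma_0(s)+s\sigma_1(s)$, where $\sigma_0$ and $\sigma_1$ are sums of squares and each term has degree at most $n$ [19]. As a function of $q$ this is a sum of squares of polynomials of degree at most $n$, so $\mathcal E$ is nonnegative on it. ∎

*Proof of Theorem 1.* We first bound the energy moments of a closure. We have

$$\mathcal As^j=2js^{j-1}\big[q\cdot V+\Gamma(2j+d-2)\big].$$

The nonnegative quadratic $b-\alpha s-q\cdot V$ is a sum of squares, and so is its product with $s^{j-1}$. Equation (3) thus gives

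$$\alpha\,\mathcal E[s^j]\le[b+\Gamma d+2\Gamma(j-1)]\,\mathcal E[s^{j-1}],\qquad 1\le j\le n.$$

Iterate this inequality and sum the binomial series, noting that $4\lambda\le\alpha/(4\Gamma)$. We find

$$\mathcal E[s^n]\le(\Lambda/4)^{2n},\qquad \sum_{j\le n}\frac{(4\lambda)^j}{j!}\mathcal E[s^j]\le\Big(1-\frac{8\Gamma\lambda}\alpha\Big)^{-(b+\Gamma d)/(2\Gamma)}\le e^{8a^2\lambda}. \tag{22}$$

Now let $R=\mathcal Ap+f-\langle f\rangle$ with $p$ from Lemma 3. It has degree at most $n$, and $\mathcal E[R]=\mathcal E[f]-\langle f\rangle$. We claim that for all real $q$,

$$R^2\le\Phi(s):=\varepsilon_n^2e^{-8a^2\lambda}\Big[2\sum_{j\le n}\frac{(4\lambda s)^j}{j!}+e^{n/2}\Big(\frac{4s}{\Lambda^2}\Big)^n\Big]. \tag{23}$$

For $|q|\le\Lambda$ we have $4\lambda s\le n/2$. By Markov's inequality for a Poisson variable, the truncated series is then at least $\frac12e^{4\lambda s}$, and Eq. (20) applies.

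For $|q|>\Lambda$, Chebyshev's growth bound on the line through $0$ and $q$ gives $|R(q)|\le(2|q|/\Lambda)^n\max_{|q'|\le\Lambda}|R(q')|$. This is covered by the second term, which proves the claim.

Equation (22) gives $\mathcal E[\Phi]\le3\varepsilon_n^2$, and Lemma 4 completes the proof. ∎

A cumulant of fixed order is a polynomial in finitely many moments, and these are bounded uniformly by the energy estimate. Its error therefore obeys a bound of the same form. At fixed $\Gamma$, Theorem 1 gives Eq. (4).

For $n\ge C/\Gamma$ the prefactors in Eq. (21) are absorbed by the exponential. In the Lorenz case, accuracy $\epsilon<1$ is therefore guaranteed once

$$n\ge C\big[\Gamma^{-1}+\Gamma^{1/3}\log^{4/3}(1/\epsilon)\big]. \tag{24}$$

This needs no hypothesis on the spectral gap. If $T$ grows at most like a power of $1/\Gamma$, as the spectra computed in Ref. [1] suggest, then a fixed accuracy requires only $n=O(\sqrt{\Gamma^{-1}\log\Gamma^{-1}})$ as $\Gamma\to0$.

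### B. Recovery of the Zero Mode

Given a realizable closure, define

$$P_n(q)=\int_{|k|\le K/8}e^{-ik\cdot q}\sum_{j\le n}\frac{i^j}{j!}\,\mathcal E[(k\cdot q')^j]\,\frac{dk}{(2\pi)^d}, \tag{25}$$

where $\mathcal E$ acts on the variable $q'$. The cutoff is explicit from Eq. (18).

**Theorem 2.** *For $n\ge\max(1,\Gamma^{-1/2})$, every realizable closure of order $2n$ satisfies*

$$\sup_{q\in\mathbb R^d}|P_n(q)-P(q)|\le CTn^Ce^{-cS},$$

*with the general-case exponent $S$.*

*Proof.* Let $f$ be $\cos k\cdot q$ or $\sin k\cdot q$ with $|k|\le K/8$, and let $f_n$ be its Taylor polynomial of degree $n$. For $|q|\le\Lambda$,

$$|f-f_n|\le\frac{(n/192)^{n+1}}{(n+1)!}\le e^{-n}.$$

Thus $R=\mathcal Ap+f_n-\langle f\rangle$ obeys Eq. (20) with adjusted constants. The proof of Theorem 1 shows that the sum in Eq. (25) is within $CTn^Ce^{-cS}$ of $\langle e^{ik\cdot q}\rangle$.

For the remaining wavenumbers use Eq. (12) with $\psi=e^{ik\cdot q}$. Its right side is holomorphic in $v$ and constant for real $v$, so we may set $v=iYk/(2|k|)$. Averaging over $P$ and using Eqs. (8) and (11) gives

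$$|\langle e^{ik\cdot q}\rangle|\le\exp(G+2a^2\lambda-Y|k|/2).$$

The integral of this bound over $|k|>K/8$ is $\lesssim\exp(C\theta^2S-KY/32)$, which is at most $e^{-cS}$ for small $\theta$. Fourier inversion completes the proof. ∎

### C. Sharpness of the Rate

Put $S_n=n^{3/4}\sqrt{\log n}$. In this subsection constants may depend on $\Gamma$.

**Theorem 3.** *Fix $\sigma,\Gamma>0$. For Lebesgue-almost every $(\rho,\beta,g)$ with $\beta>0$, the system of Eq. (6) satisfies*

$$-\infty<\limsup_{n\to\infty}\frac{\log\Delta_n(z)}{n^{3/4}\sqrt{\log n}}<0 .$$

Thus Eq. (4) cannot be improved, even in its logarithm, and convergence is generically not geometric.

*Proof.* The right inequality is Theorem 1. For the left, fix a compact box $\Pi$ of parameters $\omega=(\rho,\beta,g)$ with $\beta>0$ and with $(0,1,0)$ in its interior. It suffices to treat almost every $\omega\in\Pi$.

*Step 1: closures that miss the true mean.* Near the cylinder $y^2+z^2\le1$ we have $|V|\le C(1+|x|)$, and $\nabla\cdot V$ is constant. Harnack's inequality [20, Theorem 8.20] therefore holds for $P$ on balls of radius $1/(1+|x|)$, with a constant that is uniform over $\Pi$. A chain of $O(1+x^2)$ such balls gives $P\ge c_\omega e^{-C_1x^2}$ on the cylinder, with $C_1$ uniform over $\Pi$.

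Fix $0<\nu\le\min(\Gamma,1/(4C_1))$. Let $\eta=y+iz$, $N=2n+1$ and $m=\lceil n^{3/4}/\sqrt{\log n}\,\rceil$. Define

$$\chi_n=\frac{\mathrm{He}_N(x/\sqrt\nu)}{\sqrt{N!}}\,\frac{e^{-x^2/2\nu}}{\sqrt{2\pi\nu}}\;\bar\eta^{\,m}\,\mathbf 1_{|\eta|\le1}.$$

The Hermite bound $|\mathrm{He}_N(t)|\le\sqrt{N!}\,e^{t^2/4}$ [21] shows that $|\chi_n|\le Ce^{-x^2/4\nu}\mathbf 1_{|\eta|\le1}\le C_\omega P$. Also, $\chi_n$ integrates to zero against every polynomial of degree at most $2n$.

Write $u_f$ for the Poisson solution with source $f$, and set

$$\ell(f)=\int\chi_nu_f\,dq,\qquad I_n(\omega)=\ell(z).$$

We have $\ell(1)=0$. Since $u_{\mathcal Ap}=\langle p\rangle-p$, we also have $\ell(\mathcal Ap)=0$ for $\deg p\le2n$.

Let $\mathcal B$ be the space of Borel functions with finite norm $\|\psi\|=\sup|\psi|e^{-\alpha s/(8\Gamma)}$. For $\deg p\le n$, stationarity and Lemma 2 give

$$\Big|\int\chi_n\,\mathcal P_t(p^2)\,dq\Big|\le C_\omega\min\big(\langle p^2\rangle,\ e^{-c_\omega t}\|p^2\|\big).$$

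Expanding $p$ in Legendre polynomials on a cube, where $P$ is bounded below, gives $\|p^2\|\le(C_\omega n)^{C n}\langle p^2\rangle$. Integration over $t$ now yields $|\ell(p^2)|\le C_\omega n^2\langle p^2\rangle$.

Hence $\mathcal E=\langle\,\cdot\,\rangle+\mathrm{Re}(e^{i\varphi}\ell)/(C_\omega n^2)$ satisfies Eq. (3) for every phase $\varphi$, and

$$\Delta_n(z)\ge c_\omega n^{-2}|I_n(\omega)|. \tag{26}$$

*Step 2: holomorphic dependence on the parameters.* Fix $\omega_0\in\Pi$ and use its coordinates, process and space $\mathcal B$. For complex $\omega$ near $\omega_0$, form $M_t$ as in Lemma 1 from $h=(V_\omega-V_{\omega_0})(X)/\sqrt{2\Gamma}$. Put $\mathcal P_t^\omega\psi=\mathbb E[\psi(X_t)M_t]$ for $t\le1$.

Here $|h|\le C|\omega-\omega_0|(1+|X|)$. Equations (8) and (15) give

$$|\mathcal P_1^\omega\psi(q)|\le C\|\psi\|\exp\Big[\Big(\frac{\alpha e^{-\alpha}}{8\Gamma}+C|\omega-\omega_0|^2\Big)|q|^2\Big].$$

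On a small ball about $\omega_0$, therefore, $\mathcal P_1^\omega$ is a bounded holomorphic family of operators on $\mathcal B$. Likewise $\int_0^1\mathcal P_t^\omega z\,dt$ is holomorphic with values in $\mathcal B$. For real $\omega$, Girsanov's theorem identifies $\mathcal P_t^\omega$ with the true semigroup. In particular it preserves constants, and by continuation it does so for complex $\omega$.

By Lemma 2, $1-\mathcal P_1^{\omega_0}$ is invertible on $\mathcal B$ modulo constants. On this quotient the Poisson solution

$$u_z=(1-\mathcal P_1^\omega)^{-1}\int_0^1\mathcal P_t^\omega z\,dt$$

is thus holomorphic near $\omega_0$. Integration against $\chi_n$ annihilates constants. It is bounded on $\mathcal B$ uniformly in $n$, because $\nu\le\Gamma$ and $\alpha\le1$.

Cover $\Pi$ by finitely many such balls. The $I_n$ then extend to uniformly bounded holomorphic functions on one connected neighborhood $\Omega\subset\mathbb C^3$ of $\Pi$.

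*Step 3: one Taylor coefficient.* At $\rho=0$ and $\beta=1$ we have $\mathcal A=\mathcal A_0+g\,y\,\partial_x$, where $\mathcal A_0$ commutes with rotations of $\eta$. Expand $u_z=\sum_jg^ju_j$. Up to additive constants,

$$-\mathcal A_0u_0=z=\frac{\eta-\bar\eta}{2i},\qquad -\mathcal A_0u_j=\frac{\eta+\bar\eta}2\,\partial_xu_{j-1}.$$

Any solution of $\mathcal A_0\psi=0$ in $\mathcal B$ is constant. Indeed, $\psi$ is smooth and $\mathcal A_0e^{\alpha s/(4\Gamma)}$ is bounded above, so $\psi(X_t)$ is a square-integrable martingale and Lemma 2 applies.

It follows by induction that $u_{j-1}$ has no angular harmonic above $j$, and that its $j$th harmonic is $\eta^jw_j(x)$. Here $w_j$ is the bounded solution of

$$-\mathcal A^{(1)}w_1=\frac1{2i},\qquad-\mathcal A^{(j)}w_j=\frac12w_{j-1}',\qquad \mathcal A^{(j)}=\Gamma\partial_x^2-\sigma x\partial_x+j(ix-1),$$

which we now write down.

If $\dot k=j-\sigma k$, then $\exp(ik(t)x-jt-\Gamma\int_0^tk^2)$ solves $\partial_tw=\mathcal A^{(j)}w$. Given $t_1,\dots,t_m>0$, let $k(t)$ start at zero and obey $\dot k=j-\sigma k$ during the $j$th of $m$ consecutive intervals of these lengths. Let $k_j$ be its value at the end of interval $j$. Then $k$ is nondecreasing, $0\le k_j\le j/\sigma$, and

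$$w_m(x)=\frac{i^{m-2}}{2^m}\int_{\mathbb R_+^m}k_1\cdots k_{m-1}\,e^{-\sum_jjt_j-\Gamma\int k^2dt}\,e^{ik_mx}\,d^mt .$$

The function $\chi_n$ selects the $m$th harmonic, and the integral over $x$ is the Fourier transform of a Hermite function. The coefficient of $g^{m-1}$ in $I_n(0,1,g)$ therefore has modulus

$$\frac{\pi\,2^{-m}}{m+1}\int_{\mathbb R_+^m}k_1\cdots k_{m-1}\,e^{-\sum_jjt_j-\Gamma\int k^2dt}\;\frac{(\nu k_m^2)^{N/2}e^{-\nu k_m^2/2}}{\sqrt{N!}}\,d^mt. \tag{27}$$

The integrand is nonnegative, so restricting the domain gives a lower bound. Let $n$ be large and take $m^{-2}\le t_j\le2m^{-2}$ for $j<m$. Then $\frac12m^{-2}\le k_j\le1$ for $j<m$.

Next restrict $t_m$ so that $k_*\le k_m\le k_*+1$, where $k_*=\sqrt{N/\nu}$. Because $k_*=o(m)$, we have $m/2\le\dot k\le m$ throughout the last interval. The allowed $t_m$ thus fill an interval of length at least $1/m$ and satisfy $t_m\le2(k_*+1)/m$.

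On this domain the exponent $\sum_jjt_j+\Gamma\int k^2dt$ is at most $C(\sqrt n+n^{3/2}/m)$. By Stirling's formula the last factor in Eq. (27) is at least $cN^{-1/4}$. Hence Eq. (27) is at least

$$\exp\big(-Cm\log m-Cn^{3/2}/m\big)\ge e^{-CS_n}.$$

Choose $g_0>0$ so that the disc $\mathcal D=\{(0,1,g):g\in\mathbb C,\ |g|\le g_0\}$ lies in the ball of Step 2 about $(0,1,0)$, which we include in $\Omega$. Since $m\le S_n$, Cauchy's estimate gives

$$\sup_{\mathcal D}|I_n|\ge e^{-CS_n}\quad\text{for all large }n. \tag{28}$$

*Step 4: propagation to almost all parameters.* We use the two-constants theorem [22] in the following form. Let $\Omega\subset\mathbb C^3$ be a bounded domain and let $\mathcal D\subset\Omega$ be compact. Let $E\subset\Omega\cap\mathbb R^3$ be compact with positive Lebesgue measure, so that $E$ is not pluripolar. Then there is $\gamma>0$ such that $\sup_{\mathcal D}|I|\le(\sup_E|I|)^\gamma$ for every holomorphic $I$ with $|I|\le1$ on $\Omega$.

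Suppose $S_n^{-1}\log|I_n|\to-\infty$ on a subset of $\Pi$ of positive measure. By Egorov's theorem the convergence is uniform on such a set $E$. Since the $I_n$ are uniformly bounded on $\Omega$, it is then uniform on $\mathcal D$, which contradicts Eq. (28).

So $\limsup S_n^{-1}\log|I_n|>-\infty$ almost everywhere in $\Pi$. Equation (26) completes the proof. ∎

### D. Extension: A Sparse Self-Adjoint Construction

The rate of Theorem 1 can also be reached by linear algebra alone. Let $\|\cdot\|_2$ be the $L^2$ norm for the centered Gaussian of variance $\Gamma/\alpha$ in each coordinate. Solve

$$\min_{\deg p\le n-1,\ f_0\in\mathbb R}\|R\|_2,\qquad R=\mathcal Ap+f-f_0. \tag{29}$$

In the orthonormal Hermite basis, each column of $\mathcal A$ has a number of nonzero entries bounded independently of $n$. The normal equations are therefore sparse, symmetric and positive semidefinite. They are an adjoint counterpart of the operator $\hat L^\dagger_{FPE}\hat L_{FPE}$ considered in Ref. [1].

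Each basis function is bounded by $e^{\alpha s/(4\Gamma)}$ [21]. Equations (2) and (8) give the explicit error bar

$$|\langle f\rangle-f_0|=|\langle R\rangle|\le\binom{n+d}d^{1/2}e^{\alpha a^2/(2\Gamma)}\,\|R\|_2. \tag{30}$$

This is a residual enclosure of the kind used in Ref. [14], and our estimates show how fast it shrinks. The Gaussian is the stationary law for the drift $-\alpha q$, which satisfies Eq. (5), so its moments obey Eq. (22). By Eq. (23), the minimum in Eq. (29) is at most $\sqrt3\,\varepsilon_n$.

The error bar is therefore at most $e^{C/\Gamma}n^Ce^{-cS}$. For the Lorenz system at fixed $\Gamma$, a guaranteed accuracy $\epsilon$ needs $O(\log^4(1/\epsilon))$ unknowns. By comparison, a three-dimensional lattice with second-order error needs of order $\epsilon^{-3/2}$ points.

## V. Conclusion

With realizability imposed, the cumulant equations of the stochastically forced Lorenz system determine the steady-state statistics to any accuracy, with two-sided bounds and no fitted parameter. The bounds close at the rate $\exp(-c\,n^{3/4}\sqrt{\log n})$ for every nonzero noise strength, including both forced cases of Ref. [1]. The same moments recover the Fokker-Planck zero mode uniformly over the whole phase space.

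The results have limits. The lower bound holds along a subsequence and for almost every member of the family in Eq. (6), so it does not settle sharpness on the slice $g=\sigma$ of isotropic noise. The exponent $2/3$ for general systems is not claimed to be optimal. The constants $c$ and $C$ have not been evaluated and may depend strongly on dimension. The theorems do not cover zero or degenerate noise, or closures such as CE3 that set a cumulant to zero.
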